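\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\img}{\mathrm{img}\,}
\newcommand{\sgn}{\mathrm{sgn}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Partial difference equations over compact Abelian groups: the optimal rate of separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

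\begin{abstract}
Let a compact Abelian group $Z$ be the sum of closed subgroups $U_1,\ldots,U_k$. Austin studied the measurable functions $Z\to\bbT$ that are annihilated by differencing once along each $U_i$, and the tuples of $U_i$-invariant functions that sum to zero. His main theorems say that distinct classes of solutions modulo degenerate solutions are separated in probability by some $\eps>0$ depending only on $k$, and likewise in the intermediate positions of an associated complex. The proof gives no value for $\eps$.

We show that one may take $\eps=\e^{-k}$, and that the base $\e$ is optimal. The best constant is at most $\e^{-k+O(\log^2k)}$ for both problems, and at most $4\sqrt{k}\,\e^{-k}$ for the difference equation when $k-1$ is a power of two. When distance is measured by the size of the support, the same lower bound holds for every Polish Abelian target group.

The proof constructs an operator which preserves all the modules of solutions, acts trivially on their homology, and annihilates every function supported on a given set of measure less than $\e^{-k}$. It is obtained from Morse theory on a product of simplices.
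\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $Z$ is a compact metrizable Abelian group with Haar probability measure $m_Z$, and $U_1,\ldots,U_k$ are closed subgroups. For a Polish Abelian group $A$, let $\F(Z,A)$ be the group of measurable functions $Z\to A$ modulo a.e.\ equality. The main case is $A=\bbT:=\bbR/\bbZ$. Put
\[d_wf(z):=f(z-w)-f(z).\]
For $a\subseteq[k]:=\{1,\ldots,k\}$, write $U_a:=\sum_{i\in a}U_i$ and $U^a:=\prod_{i\in a}U_i$. For $u\in U^a$, write $d_u:=\prod_{i\in a}d_{u_i}$.

Austin~\cite{AusI} introduced two families of modules attached to these data.
\begin{itemize}
\item The solutions of the \textbf{partial difference equation} indexed by $a$ form the module
\[M_a:=\{f\in\F(Z,A)\,|\ d_uf=0\ \ \forall u\in U^a\}.\]
In particular, $M_\emptyset=0$, and $M_{\{i\}}$ consists of the $U_i$-invariant functions.
\item The \textbf{zero-sum tuples} indexed by $a$ form the module
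\[N_a:=\Big\{(f_i)_i\in\bigoplus_{i=1}^kM_{\{i\}}\,\Big|\ \sum_if_i=0,\ \ f_i=0\ \ \forall i\notin a\Big\}.\]
\end{itemize}

Let $L$ stand for either $M$ or $N$. The groups $L^{(\ell)}:=\bigoplus_{|a|=\ell}L_a$ form the \textbf{structure complex}, with boundary maps
\[\partial_{\ell+1}:L^{(\ell)}\to L^{(\ell+1)},\qquad(\partial_{\ell+1}f)_b:=\sum_{i\in b}\sgn(b,i)f_{b\setminus i}.\]
Here $\sgn(b,i):=(-1)^{j-1}$ if $i$ is the $j^{\mathrm{th}}$ smallest element of $b$, and $\partial_{k+1}=0$. The members of $\img\partial_k=\sum_iL_{[k]\setminus i}$ are called \textbf{degenerate}.

\subsection{Separation of classes of solutions}

An invariant metric $|x-y|$ on $A$ gives the metric
\[d_0(f,g):=\inf\big\{\eps>0\,\big|\ m_Z\{|f-g|>\eps\}<\eps\big\}.\]
On $\bbT$ we use the metric inherited from $\bbR$. A tuple of functions is treated as one function into a power of $A$, with the maximum metric.

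Suppose that $Z=U_{[k]}$ and that $A$ is a Lie group. Theorems A and B of~\cite{AusI} assert that distinct cosets of $\img\partial_\ell$ in $\ker\partial_{\ell+1}$ lie at $d_0$-distance at least some $\eps>0$, provided $\ell\geq2$ for $M$ and $\ell\geq3$ for $N$. (They also contain a finite-generation statement, which we do not revisit.) Theorems A$'$ and B$'$ there show that $\eps$ can be chosen independently of $Z$ and the $U_i$. That step is a compactness argument and yields no estimate. We prove the following.

\vspace{7pt}
\noindent\textbf{Theorem A}\quad\emph{Let $Z=U_{[k]}$ and $2\leq\ell\leq k$, and let $f\in M^{(\ell)}$ satisfy $\partial_{\ell+1}f=0$. Then $f\in\img\partial_\ell$ in each of the following cases:
\begin{itemize}
\item[(i)] $A$ is any Polish Abelian group and $m_Z\{f\neq0\}<\e^{-k}$;
\item[(ii)] $A=\bbT$ and $d_0(f,0)<\e^{-k}$.
\end{itemize}}

\noindent\textbf{Theorem B}\quad\emph{The same holds for $f\in N^{(\ell)}$ when $3\leq\ell\leq k$.}
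\vspace{7pt}

We use only one result from~\cite{AusI}, and only in case (ii).

\begin{thm}[{\cite[Corollaries A$''$ and B$''$]{AusI}}]\label{thm:real}
If $A=\bbR$, then $\ker\partial_{\ell+1}=\img\partial_\ell$ in $M^{(\ell)}$ for $\ell\geq2$, and in $N^{(\ell)}$ for $\ell\geq3$.
\end{thm}

Every Abelian Lie group has the form $\bbR^p\times\bbT^q\times D$ with $D$ discrete, and the structure complexes split accordingly. So $\eps=\e^{-k}$ works for all of Austin's targets, once they are given the maximum metric, with the $\{0,1\}$-valued metric on $D$.

The exponential rate cannot be improved. Let $\eps_k$ and $\eps_k'$ be the largest numbers that can replace $\e^{-k}$ in case (ii) of Theorems A and B, respectively.

\vspace{7pt}
\noindent\textbf{Theorem C}\quad\emph{Both $\eps_k$ and $\eps'_k$ lie between $\e^{-k}$ and $\e^{-k+O(\log^2k)}$. If $k-1\geq2$ is a power of two, then
\[\e^{-k}\leq\eps_k\leq4\sqrt{k}\,\e^{-k}.\]
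The same bounds hold for the best constants in case (i).}
\vspace{7pt}

The method also repairs functions which satisfy the equation exactly at most points. Theorem C of~\cite{AusI} is a qualitative result of this kind for the metric $d_0$. For the Hamming metric we obtain a linear bound with an exponential constant.

\vspace{7pt}
\noindent\textbf{Theorem D}\quad\emph{Let $f\in\F(Z,A)$, and let $\delta$ be the Haar measure of the set of $(z,u)\in Z\times U^{[k]}$ with $d_uf(z)\neq0$. Then there is $g\in M_{[k]}$ with $m_Z\{f\neq g\}\leq14^k\delta$. The factor $14^k$ cannot be replaced by anything smaller than $2^{k-1}$.}
\vspace{7pt}

Here is a sketch of the proof of Theorems A and B. Given $S\subseteq Z$ of measure less than $\e^{-k}$, we build an operator
\[\Phi=\mathrm{id}+\sum_{\emptyset\neq b\subseteq[k]}T_b\]
that annihilates all functions supported on $S$. Each $T_b$ is a combination of operators $d_u$, $u\in U^b$, whose coefficients are integer-valued $U_{[k]\setminus b}$-invariant functions. This form makes $T_b$ act as zero on the homology of both structure complexes.

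The coefficients are read off from chains in a product of simplices, which are chosen by induction on $b$. Each step requires filling a cycle while staying away from the vertices that represent points of $S$. We do all the fillings inside one sublevel set of an explicit potential. A Hessian computation shows that the relevant homology of this set vanishes, so nothing is lost from one step to the next. The potential equals $\e^km_Z(S)$ at the starting point and $1$ at the forbidden vertices, and this is the source of the threshold.

\subsection{Relation to earlier work}

The sequel~\cite{AusII} represents classes of solutions by step polynomials. Its quantitative conclusions also come from compactness. For special tuples of subgroups, Theorem A says that a cocycle on a compact Abelian group with small support is a coboundary. Statements of that kind go back to the smoothing argument of Austin and Moore~\cite{AusMoo}.

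Filling cycles one dimension at a time, while controlling a small bad set, is Gromov's method for the overlap theorem~\cite{Gro}; see Karasev~\cite{Kar} for a multipartite version. In those papers each dimension $j$ costs a factor of order $j$, and the final constants are factorial.

Our potential is taken from Schrijver's inequality~\cite{Sch},
\[\mathrm{per}\big(p_{ij}(1-p_{ij})\big)\geq\prod_{i,j}(1-p_{ij})\quad\hbox{for doubly stochastic }(p_{ij}),\]
which Gurvits~\cite{Gur} connected with the Bethe entropy. The positivity in Lemma~\ref{lem:calc}(i) is a form of Vontobel's concavity theorem for that entropy~\cite[Theorem 20]{Von}, and the parameter $\gamma$ there is that of the fractional Bethe entropies in~\cite{CheYed}. Counting negative eigenvalues by a trace is familiar from Hoffman's bound for chromatic numbers~\cite{Hof}. The passage from an index bound to vanishing homology, by duality, follows Andreotti and Frankel~\cite{AndFra}.

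The examples for Theorem C use the Euler class of the reduced regular representation, as in proofs of the topological Tverberg theorem~\cite{Oza,Sar}. Their basic density $q!/q^q$ also occurs in the point-selection examples of Bukh, Matou\v{s}ek and Nivasch~\cite{BMN}.

\subsection{Outline of the paper}

Section~\ref{sec:morse} proves the vanishing theorem for finite products of simplices. Section~\ref{sec:chains} adds a vertex that stands for Haar measure, and explains how to extract coefficients from chains. Section~\ref{sec:move} constructs $\Phi$. Sections~\ref{sec:AB}, \ref{sec:repair} and~\ref{sec:egs} prove Theorems A and B, Theorem D and Theorem C, respectively. Section~\ref{sec:ques} records what is left open.

\section{Sublevel sets in products of simplices}\label{sec:morse}

Let $Y$ be a finite set, whose elements we call \textbf{letters}. Let $\Delta(Y)$ be the simplex of probability vectors on $Y$, and identify $x\in Y$ with the point mass $\delta_x$. For $p\in\Delta(Y)$ and $x\in Y$, define
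\[\kappa(p,x):=\frac{p_x}{\prod_{y\neq x}(1-p_y)}\quad\hbox{if}\ p_x>0,\qquad\kappa(p,x):=0\quad\hbox{if}\ p_x=0.\]
Since
\begin{equation}\label{eq:prod}
\prod_{y\neq x}(1-p_y)\geq1-\sum_{y\neq x}p_y=p_x,
\end{equation}
we have $0\leq\kappa\leq1$. Each $\kappa(\cdot,x)$ is lower semicontinuous and semialgebraic.

Fix $m\geq1$ and $s:Y^m\to[0,\infty)$. The \textbf{potential} of $s$ is the function
\begin{equation}\label{eq:V}
V_s(\pi):=\sum_xs(x)\prod_i\kappa(\pi_i,x_i)
\end{equation}
on $P:=\Delta(Y)^m$. Fix $\lambda>0$ and let $\Omega:=\{V_s\leq\lambda\}$, a compact semialgebraic set. Let $P_0$ be the set of $\pi\in P$ for which some $\pi_i$ is a point mass. A \textbf{box} is a product of edges $\prod_i[x_i,x_i']$ with $x_i\neq x_i'$ for every $i$.

\begin{prop}\label{prop:finite}
The integral homology $\rmH_j(\Omega,\Omega\cap P_0)$ vanishes for $j<m$. For $j=m$ it is generated by the boxes contained in $\Omega$.
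\end{prop}

\subsection{A calculation on one simplex}

Let $\sigma\subseteq Y$ have $N\geq2$ elements, and let $0<\gamma<1$. For $p$ in the interior of $\Delta(\sigma)$ and $x\in\sigma$, put
\[h_x(p):=\log p_x-\gamma\sum_{y\neq x}\log(1-p_y).\]
By definition and by~(\ref{eq:prod}),
\begin{equation}\label{eq:hbound}
h_x(p)\leq\log\kappa(p,x)\qquad\hbox{and}\qquad h_x(p)\leq(1-\gamma)\log p_x.
\end{equation}
On the tangent space $\{v\in\bbR^\sigma\,|\ \sum_xv_x=0\}$, define
\[g_p(v,v'):=\sum_x\Big(\frac1{p_x}-\frac{\gamma}{1-p_x}\Big)v_xv'_x.\]

\begin{lem}\label{lem:calc}
With derivatives taken at $p$, the following hold:
\begin{itemize}
\item[(i)] $g_p$ is positive definite;
\item[(ii)] $Dh_x(v)=g_p(\delta_x-p,v)$;
\item[(iii)] $\sum_xp_xD^2h_x=-g_p$;
\item[(iv)] $\sum_xp_x\,g_p(\delta_x-p,\delta_x-p)=N-1-\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\tau:=\sum_yv_y^2/p_y$. Since $v_x=-\sum_{y\neq x}v_y$, Cauchy--Schwarz gives $v_x^2\leq(1-p_x)(\tau-v_x^2/p_x)$. This rearranges to $v_x^2/(1-p_x)\leq p_x\tau$. Summing over $x$ gives $g_p(v,v)\geq(1-\gamma)\tau$, which proves (i).

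Using $\sum_yv_y=0$, both sides of (ii) equal $v_x/p_x+\gamma\sum_{y\neq x}v_y/(1-p_y)$.

By (ii), $\sum_xp_xDh_x(v)=0$ at every $p$. Differentiating this in the direction $v$ gives
\[\sum_xp_xD^2h_x(v,v)=-\sum_xv_x\,g_p(\delta_x-p,v)=-g_p(v,v),\]
which is (iii). The left-hand side of (iv) is
\[\sum_y\Big(\frac1{p_y}-\frac\gamma{1-p_y}\Big)p_y(1-p_y)=\sum_y(1-p_y-\gamma p_y)=N-1-\gamma.\qedhere\]
\end{proof}

The quantity in (iv) falls short of the dimension of the simplex by $\gamma$. As $\gamma\to1$, this will produce one negative direction of the Hessian for each factor of $P$.

\subsection{Proof of the vanishing}

\begin{lem}\label{lem:face}
Let $F$ be the interior of a face $\prod_i\Delta(\sigma_i)$ of $P$, where $N_i:=|\sigma_i|\geq2$ for every $i$. Suppose that $n:=\dim F>m$. Then $\rmH_j(F,F\setminus\Omega;\Lambda)=0$ for all $j\geq n-m$ and all Abelian groups $\Lambda$.
\end{lem}

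\begin{proof}
If $s$ vanishes on $\prod_i\sigma_i$, then $F\setminus\Omega$ is empty, and the claim holds because $F$ is contractible. Assume otherwise. Take parameters
\begin{equation}\label{eq:param}
0<\gamma<1,\qquad0<\theta<\frac{n-m}{n-\gamma m},\qquad\eta>0,
\end{equation}
and define a smooth function on $F$ by
\[\psi(\pi):=\log\sum_{x\in\prod_i\sigma_i}s(x)\exp\Big(\theta\sum_ih_{x_i}(\pi_i)\Big)+\eta\theta\sum_i\sum_{y\in\sigma_i}h_y(\pi_i).\]
By~(\ref{eq:hbound}), $\psi$ tends to $-\infty$ at the boundary of $F$, so its superlevel sets are compact.

\vspace{5pt}
\emph{Step 1: critical points.}\quad We claim that $D^2\psi$ has at least $m+1$ negative eigenvalues at any critical point $\pi$.

Let $\nu$ be the probability measure on $\prod_i\sigma_i$ proportional to the summands inside the logarithm, and let $q_i$ be its $i^{\mathrm{th}}$ marginal. Criticality says that $\sum_y(q_{i,y}+\eta)Dh_y=0$ at $\pi_i$. By parts (i) and (ii) of Lemma~\ref{lem:calc}, this means that $\sum_y(q_{i,y}+\eta)(\delta_y-\pi_i)=0$. Hence
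\begin{equation}\label{eq:crit}
q_{i,y}+\eta=(1+\eta N_i)\pi_{i,y}\qquad\forall y\in\sigma_i.
\end{equation}
Part (iii) now gives $D^2\psi=\theta(B-G)$, where
\[B(v):=\theta\,\mathrm{Var}_{x\sim\nu}\Big(\sum_iDh_{x_i}(v_i)\Big),\qquad G(v):=\sum_i(1+\eta N_i)\,g_{\pi_i}(v_i,v_i).\]

The form $G$ is positive definite. Compute the trace of $B$ in a $G$-orthonormal basis each of whose vectors is tangent to a single factor. Bounding variances by second moments, and using (ii), (\ref{eq:crit}) and (iv) in turn, we obtain
\begin{align*}
\mathrm{tr}_GB&\leq\theta\sum_i\sum_{y\in\sigma_i}\frac{q_{i,y}}{1+\eta N_i}\,g_{\pi_i}(\delta_y-\pi_i,\delta_y-\pi_i)\\
&\leq\theta\sum_i(N_i-1-\gamma)=\theta(n-\gamma m)<n-m.
\end{align*}
Since $B$ is positive semidefinite, fewer than $n-m$ of its eigenvalues relative to $G$ are at least $1$. This proves the claim.

\vspace{5pt}
\emph{Step 2: Morse theory.}\quad Let $c'<c$ be regular values of $\psi$. A $C^2$-small perturbation inside the compact region $\{c'\leq\psi\leq c\}$ makes $\psi$ a Morse function there, and preserves the claim of Step 1. All critical points of $-\psi$ in that region then have index less than $n-m$. So, up to homotopy, $\{\psi\geq c'\}$ is obtained from $\{\psi\geq c\}$ by attaching cells of dimension less than $n-m$ (see~\cite[\S3]{Mil}). Letting $c'\to-\infty$ gives
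\begin{equation}\label{eq:morse}
\rmH_j(F,\{\psi\geq c\};\Lambda)=0\qquad\forall j\geq n-m.
\end{equation}

\emph{Step 3: removing the parameters.}\quad We may let $(\gamma,\theta,\eta)\to(1,1,0)$ subject to~(\ref{eq:param}), and then $\e^\psi\to V_s$ locally uniformly on $F$. Also, (\ref{eq:hbound}) and the inequality $t^\theta\leq t+1-\theta$ give
\[\e^\psi\leq V_s+(1-\theta)\sum_xs(x)\quad\hbox{on all of }F.\]
Given a compact set $C\subseteq F\setminus\Omega$, we can therefore choose the parameters and a regular value $c$ so that
\[C\subseteq\{\psi\geq c\}\subseteq F\setminus\Omega.\]
The boundary of any relative cycle of $(F,F\setminus\Omega)$ lies in such a set $C$, so the lemma follows from~(\ref{eq:morse}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $P_1$ be the union of $P_0$ and all the boxes. Then $P\setminus P_1$ is the disjoint union of the open faces $F$ considered in Lemma~\ref{lem:face}. For each of them, duality for a closed subset of an oriented manifold~\cite[Section 6.9]{Spa} gives
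\[\rmH^j_{\mathrm{c}}(\Omega\cap F;\Lambda)\cong\rmH_{n-j}(F,F\setminus\Omega;\Lambda)=0\qquad\forall j\leq m.\]
Add these faces in order of dimension, using the long exact sequence of compactly supported cohomology. This gives
\[\rmH^j(\Omega,\Omega\cap P_1;\Lambda)=\rmH^j_{\mathrm{c}}(\Omega\setminus P_1;\Lambda)=0\qquad\forall j\leq m.\]
The set $\Omega$ can be triangulated compatibly with the faces of $P$, because it is compact and semialgebraic~\cite[Section 9.2]{BCR}. So this is ordinary singular cohomology, and taking $\Lambda=\bbQ/\bbZ$ shows that $\rmH_j(\Omega,\Omega\cap P_1)=0$ for $j\leq m$.

If $p$ is interior to an edge $[x,x']$, then $\kappa(p,x)=\kappa(p,x')=1$. Hence $V_s$ is constant on the interior of each box. Since $\Omega$ is closed, $\Omega\cap P_1$ is obtained from $\Omega\cap P_0$ by attaching the boxes contained in $\Omega$, which are $m$-cells. The exact sequence of the triple finishes the proof.
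\end{proof}

\section{Admissible chains}\label{sec:chains}

\subsection{Adding a diffuse letter}

Now let $X$ be a countable set of letters containing $\bbN=\{0,1,2,\ldots\}$, and let $X_*:=X\cup\{*\}$. The new letter $*$ will stand for Haar measure. Let $\Delta$ be the set of finitely supported probability vectors on $X_*$. Extend $\kappa$ by setting
\[\kappa(p,x):=\frac{p_x\,\e^{p_*}}{\prod_{y\in X\setminus\{x\}}(1-p_y)}\qquad\hbox{for }x\in X_*\hbox{ with }p_x>0,\]
and $\kappa(p,x):=0$ if $p_x=0$. Then $0\leq\kappa\leq\e$, and
\begin{equation}\label{eq:vertices}
\kappa(\delta_*,*)=\e,\qquad\kappa(\delta_x,x)=1\quad\forall x\in X.
\end{equation}

Let $b\subseteq[k]$. An \textbf{array} is a bounded function $s:X_*^b\to[0,\infty)$. Its potential on $\Delta^b$ is again given by~(\ref{eq:V}).

\begin{dfn}
An array $s$ is \textbf{regular} if, for all $a\subseteq b$ and $x\in X_*^{b\setminus a}$,
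\[N^{-|a|}\sum_{n\in[N]^a}s(x,n)\longrightarrow s(x,*,\ldots,*)\qquad\hbox{as }N\to\infty.\]
\end{dfn}

Fixing some coordinates of a regular array leaves a regular array.

By a chain in $\Delta^b$ we mean an integral singular chain that involves only finitely many letters. Boxes are regarded as chains by means of the cross product. A chain is \textbf{admissible} for $s$ if $\sup V_s<1$ on each of its simplices. A singular simplex is \textbf{frozen} at $x\in X_*$ in coordinate $i$ if its $i^{\mathrm{th}}$ coordinate is constantly $\delta_x$. We write $c\equiv c'$ if every simplex of $c-c'$ is frozen, in some coordinate, at a letter of $X$. The letter $*$ is not allowed in this last definition.

\begin{prop}\label{prop:fill}
Let $s$ be regular, and let $c$ be an admissible $j$-chain in $\Delta^b$ with $\partial c\equiv0$. If $j<|b|$, then $c\equiv\partial c'$ for some admissible $c'$. If $j=|b|$, the same holds after subtracting from $c$ an integer combination of admissible boxes with letters in $X$.
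\end{prop}

\begin{proof}
The case $b=\emptyset$ is trivial. Let $Y\subset X$ be finite and such that $c$ uses only letters from $Y_*:=Y\cup\{*\}$. For large $N$, put $R:=[N]\setminus Y$ and $r:=|R|$. For $p\in\Delta(Y_*)$ and $0\leq t\leq1$, let $p^t$ be obtained by removing mass $tp_*$ from $*$ and spreading it uniformly over $R$. Put $\rho:=\e^{-tp_*}(1-tp_*/r)^{-r}$, which is $1+O(1/r)$ uniformly. Then
\[\kappa(p^t,x)=\left\{\begin{array}{ll}\rho\,\kappa(p,x)&\hbox{if }x\in Y,\\ \rho\,(1-t)\,\kappa(p,*)&\hbox{if }x=*,\\ \rho\,(1-tp_*/r)(t/r)\,\kappa(p,*)&\hbox{if }x\in R.\end{array}\right.\]
Applying this in every coordinate gives
\[V_s(\pi^t)=(1+O(1/r))\sum_{x\in Y_*^b}s_t(x)\prod_i\kappa(\pi_i,x_i),\]
where $s_t(x)$ is the mean of $s$ when each $*$ in $x$ is independently replaced, with probability $t$, by a uniform element of $R$. By regularity, $s_t(x)\to s(x)$ uniformly in $t$. So $V_s(\pi^t)\to V_s(\pi)$ uniformly in $t$ and in $\pi\in\Delta(Y_*)^b$.

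For large $N$, the homotopy $\pi\mapsto\pi^t$ therefore carries $c$ through admissible chains to a chain in $\Delta(Y\cup R)^b$. It preserves the relation $\equiv$, because it fixes the letters of $Y$. The final chain lies in $\Omega=\{V_s\leq\lambda\}$ for some $\lambda\in(0,1)$. Chains in $\Omega$ modulo $\equiv$ compute $\rmH_*(\Omega,\Omega\cap P_0)$, because the sets $\Omega\cap\{\pi_i=\delta_x\}$ are subcomplexes of a common triangulation. Now apply Proposition~\ref{prop:finite}.
\end{proof}

\subsection{Corner vectors}

For $a\subseteq b$, call a $|b|$-chain $c$ in $\Delta^b$ \textbf{$a$-closed} if every simplex of $\partial c$ is frozen either at a letter of $X$ or in a coordinate outside $a$. Thus `$b$-closed' means that $\partial c\equiv0$. The weakest of these conditions is `$\emptyset$-closed', which we shorten to \textbf{closed}.

By the K\"unneth formula, the group of closed chains modulo boundaries and frozen simplices is $\bigotimes_{i\in b}\rmH_1(\Delta,X_*)$, and it is generated by boxes. We embed it in the free Abelian group $\bbZ[X_*^b]$ by
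\[\prod_i[x_i,x_i']\mapsto\bigotimes_i(x_i'-x_i).\]
The image $\langle c\rangle$ of a closed chain $c$ is its \textbf{corner vector}. Its sum along any coordinate line of $X_*^b$ is zero.

For $i\in b$ and $x\in X_*$, let $\beta_{i,x}c$ be the part of $\partial c$ consisting of simplices frozen at $x$ in coordinate $i$. We regard it as a chain in $\Delta^{b\setminus i}$.

\begin{lem}\label{lem:slice}
If $c$ is $a$-closed and $i\in b\setminus a$, then $\beta_{i,x}c$ is $a$-closed, and
\[\langle c\rangle|_{x_i=x}=\sgn(b,i)\,\langle\beta_{i,x}c\rangle.\]
\end{lem}

\begin{proof}
Write $\partial c=\sum_x\beta_{i,x}c+r$. No simplex of $r$ is frozen in coordinate $i$. So each of them meets the condition in the definition of `$a$-closed' through some other coordinate, and so do its faces. Now $\sum_x\partial\beta_{i,x}c=-\partial r$, and the summands on the left lie in disjoint subspaces. Hence each $\beta_{i,x}c$ is $a$-closed.

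Suppose that $\langle c\rangle=0$. Then $c=\partial c'+\sum_xr_x+r'$, where $r_x$ is frozen at $x$ in coordinate $i$ and the simplices of $r'$ are frozen in other coordinates. So $\beta_{i,x}c$ equals $\partial r_x$ up to simplices frozen in other coordinates, and $\langle\beta_{i,x}c\rangle=0$. It therefore suffices to check the formula on boxes, where it is the Leibniz rule.
\end{proof}

\begin{cor}\label{cor:corners}
Let $s$ be regular, and let $c$ be admissible and $a$-closed. Then the restriction of $\langle c\rangle$ to $X^b$ is an integer combination of vectors
\[\bigotimes_{i\in a}(x_i'-x_i)\otimes\bigotimes_{i\in b\setminus a}x_i\]
with letters in $X$, for each of which $s<1$ at all $2^{|a|}$ points of its support.
\end{cor}

\begin{proof}
Fix $x\in X^{b\setminus a}$, and apply $\beta_{i,x_i}$ to $c$ for each $i\in b\setminus a$ in turn. The result is a chain $c_x$ in $\Delta^a$. By Lemma~\ref{lem:slice}, $\partial c_x\equiv0$ and $\langle c_x\rangle=\pm\langle c\rangle(\cdot,x)$. By~(\ref{eq:vertices}), $c_x$ is admissible for the regular array $s(\cdot,x)$. Proposition~\ref{prop:fill} expresses $\langle c_x\rangle$ in terms of admissible boxes with letters in $X$. At a vertex of such a box the potential equals the value of $s$.
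\end{proof}

\section{Moving functions off a small set}\label{sec:move}

For $a\subseteq[k]$, let $\E_a$ denote averaging over translations by $U_a$, applied pointwise to bounded Borel functions. Let $S\subseteq Z$ be Borel. Say that $f\in\F(Z,A)$ \textbf{solves the $a$-equation off $S$} if, for every $u\in U^a$, one has $d_uf(z)=0$ for almost every $z$ such that
\[z-\sum_{i\in a'}u_i\notin S\qquad\forall a'\subseteq a.\]
For $a=\emptyset$, this says that $f$ vanishes a.e.\ outside $S$. In this section we do not assume that $Z=U_{[k]}$.

\begin{thm}\label{thm:move}
Suppose that $\E_{[k]}1_S<\e^{-k}$ everywhere. Then there are elements $w_{i,n}\in U_i$, for $n\in\bbN$, and Borel functions $\phi_{b,n}:Z\to\bbZ$, for $b\subseteq[k]$ and $n\in\bbN^b$, with the following properties.
\begin{itemize}
\item[(i)] Each $\phi_{b,n}$ is $U_{[k]\setminus b}$-invariant, only finitely many of these functions are nonzero at any point, and the one with $b=\emptyset$ equals $1$.
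\end{itemize}
For any $A$, define operators on $\F(Z,A)$ by
\[T_bf:=\sum_{n\in\bbN^b}\phi_{b,n}\cdot\Big(\prod_{i\in b}d_{w_{i,n_i}}\Big)f,\qquad\Phi:=\sum_{b\subseteq[k]}T_b.\]
\begin{itemize}
\item[(ii)] If $f$ solves the $a$-equation off $S$, then $\Phi f\in M_a$. In particular, $\Phi f=0$ if $f$ vanishes outside $S$.
\item[(iii)] For every $f$, one has $m_Z\{\Phi f\neq f\}\leq(1+\e)^km_Z(S)$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: sampling.}\quad Put $w_{i,0}:=0$. We choose the other $w_{i,n}$ so that, for all disjoint $a,a'\subseteq[k]$,
\begin{equation}\label{eq:lln}
N^{-|a|}\sum_{n\in[N]^a}\E_{a'}1_S\Big(z-\sum_{i\in a}w_{i,n_i}\Big)\longrightarrow\E_{a\cup a'}1_S(z)\qquad\hbox{for a.e. }z.
\end{equation}
Independent Haar-random choices have this property almost surely. Indeed, for fixed $z$ the left-hand side has the correct mean, and altering one of its $|a|N$ variables changes it by at most $1/N$. The bounded-differences inequality and the Borel--Cantelli Lemma give almost sure convergence for each $z$. Fubini's Theorem then gives~(\ref{eq:lln}).

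Take $X:=\bbN$. For $z\in Z$, define an array on $X_*^{[k]}$ by
\begin{equation}\label{eq:sz}
s_z(x):=\E_{\{i\,|\,x_i=*\}}1_S\Big(z-\sum_{i:\,x_i\neq*}w_{i,x_i}\Big).
\end{equation}
Applying~(\ref{eq:lln}) at countably many translates of $z$ shows that $s_z$ is regular for a.e.\ $z$.

For an array $t$, let $t|_b$ be the array on $X_*^b$ obtained by putting $*$ in all other coordinates. Then $s_z|_b$ depends only on the coset $z+U_{[k]\setminus b}$.

\vspace{5pt}
\emph{Step 2: choosing chains.}\quad Let $\R_b$ be the set of regular arrays $t:X_*^b\to[0,1]$ with $t(*,\ldots,*)<\e^{-k}$. It is a Borel subset of a countable product of intervals. Embed $\Delta^{b\setminus i}$ in $\Delta^b$ by putting $\delta_*$ in coordinate $i$.

By induction on $|b|$, we choose for every $t\in\R_b$ a $|b|$-chain $c_b(t)$ in $\Delta^b$ which is admissible for $\e^{k-|b|}t$ and satisfies
\begin{equation}\label{eq:bdry}
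\partial c_b(t)\equiv-\sum_{i\in b}\sgn(b,i)\,c_{b\setminus i}(t|_{b\setminus i}).
\end{equation}
The map $t\mapsto c_b(t)$ will take countably many values, each on a Borel set.

Whenever the box $Q_b:=\prod_{i\in b}[*,0]$ is admissible, we choose it. By~(\ref{eq:vertices}), the boxes $Q_{b\setminus i}$ were then admissible at the previous stage, and so were chosen there. Hence~(\ref{eq:bdry}) holds. This rule covers the case $b=\emptyset$, where $Q_\emptyset$ is a point and the potential is $\e^kt<1$.

For any other $t$, let $\zeta$ be the right-hand side of~(\ref{eq:bdry}). By~(\ref{eq:vertices}) it is admissible for $\e^{k-|b|}t$. By the previous stage and the usual cancellation of signs, $\partial\zeta\equiv0$. Its dimension is $|b|-1$, so Proposition~\ref{prop:fill} supplies an admissible $c$ with $\partial c\equiv\zeta$.

This choice can be made measurably. Only countably many chains $\zeta$ occur. For a fixed chain $c$, admissibility is an open condition on $t$, since $\kappa$ is bounded and only finitely many entries of $t$ are involved. By the Lindel\"of property, for each $\zeta$ a countable list of chains $c$ with $\partial c\equiv\zeta$ serves for all the relevant $t$. Take the first admissible chain in that list.

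\vspace{5pt}
\emph{Step 3: the coefficients.}\quad Abbreviate $c_b(z):=c_b(s_z|_b)$. This chain is closed, by~(\ref{eq:bdry}). Define
\[\phi_{b,n}(z):=\langle c_b(z)\rangle(n)\qquad\hbox{for }n\in\bbN^b,\]
with the value $0$ if $s_z|_b$ is not regular. Property (i) is immediate.

Suppose that $s_z$ is regular. Lemma~\ref{lem:slice} and~(\ref{eq:bdry}) give $\langle c_b(z)\rangle|_{x_i=*}=-\langle c_{b\setminus i}(z)\rangle$. Corner vectors sum to zero along lines, so summing $\phi_{b,n}(z)$ over $n_i\in\bbN$ gives the corresponding coefficient for $b\setminus i$. Hence all the coefficients are marginals of those for $[k]$. Expanding $\prod_i(\mathrm{id}+d_{w_{i,n_i}})$ now shows that
\begin{equation}\label{eq:Phi}
\Phi f(z)=\sum_{n\in\bbN^k}\langle c_{[k]}(z)\rangle(n)\,f\Big(z-\sum_iw_{i,n_i}\Big)\qquad\hbox{for a.e. }z.
\end{equation}

\emph{Step 4: proof of (ii).}\quad Fix $u\in U^a$, and put $u_i:=0$ for $i\notin a$. Enlarge the alphabet to $X':=\bbN\times\{0,1\}$, identifying $\bbN$ with $\bbN\times\{0\}$, and set $w_{i,(n,1)}:=w_{i,n}+u_i$. Formula~(\ref{eq:sz}) defines an array $s'_z$ over this alphabet, which is again regular for a.e.\ $z$.

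For $\omega\in\{0,1\}^a$, put $z_\omega:=z-\sum_{i\in a}\omega_iu_i$. Let $\iota_\omega$ be the relabelling that sends $n$ to $(n,\omega_i)$ in each coordinate $i\in a$, and fixes $*$ and the other coordinates. Then $s'_z\circ\iota_\omega=s_{z_\omega}$. So, for a.e.\ $z$, the chain
\[C:=\sum_\omega(-1)^{|a|-|\omega|}\,\iota_\omega c_{[k]}(z_\omega)\]
is admissible for $s'_z$.

If $i\in a$, then $\iota_\omega c_{[k]\setminus i}(z_\omega)$ does not depend on $\omega_i$. This is because its $i^{\mathrm{th}}$ coordinate is $\delta_*$, and because $c_{[k]\setminus i}(\cdot)$ is $U_i$-invariant. These terms therefore cancel when $\partial C$ is computed from~(\ref{eq:bdry}). Thus $C$ is $a$-closed.

By~(\ref{eq:Phi}),
\[d_u\Phi f(z)=\sum_{x\in(X')^k}\langle C\rangle(x)\,f\Big(z-\sum_iw_{i,x_i}\Big).\]
By Corollary~\ref{cor:corners}, this is an integer combination of values $d_vf(z-w)$, with $v\in U^a$, each of which involves only points outside $S$. The pairs $(v,w)$ come from a countable set that does not depend on $z$. So all these values vanish for a.e.\ $z$, and $d_u\Phi f=0$.

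\vspace{5pt}
\emph{Step 5: proof of (iii).}\quad For $p$ on the edge $[*,0]$ we have $\kappa(p,0)=(1-p_*)\e^{p_*}\leq1$ and $\kappa(p,*)\leq\e$. Hence
\[V_{s_z}\leq\sum_{a\subseteq[k]}\e^{|a|}\,\E_a1_S(z)\qquad\hbox{on }Q_{[k]}.\]
The right-hand side has integral $(1+\e)^km_Z(S)$, so it is less than $1$ outside a set of at most that measure. At almost every point where it is less than $1$ we have $c_{[k]}(z)=Q_{[k]}$, and then~(\ref{eq:Phi}) gives $\Phi f(z)=f(z)$.
\end{proof}

\section{Partial difference equations and zero-sum tuples}\label{sec:AB}

The operators of Theorem~\ref{thm:move} act on tuples of functions componentwise, and so commute with the maps $\partial_\ell$. The cone construction in the next proof is the one used in the Homotopical Lemma of~\cite{AusI}.

\begin{lem}\label{lem:homotopy}
Let $L$ be $M$ or $N$. Then $T_b(L_a)\subseteq L_{a\setminus b}$ for all $a$ and $b$. If $f\in L^{(\ell)}$ and $\partial_{\ell+1}f=0$, then $\Phi f-f\in\img\partial_\ell$.
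\end{lem}

\begin{proof}
Differencing along the subgroups indexed by $b$ maps $M_a$ into $M_{a\setminus b}$. Multiplication by $\phi_{b,n}$ commutes with $d_w$ for every $w\in U_{[k]\setminus b}$. Hence $T_b(M_a)\subseteq M_{a\setminus b}$. In particular, $T_b$ preserves $M_{\{j\}}$ if $j\notin b$, and annihilates it if $j\in b$. This gives the statement for $N$.

Now let $b\neq\emptyset$, choose $i\in b$, and put $h:=T_bf$. Then $\partial_{\ell+1}h=0$, and $h_a\in L_{a\setminus i}$ for every $a$. So we may define $g\in L^{(\ell-1)}$ by
\[g_c:=\sgn(c\cup i,i)\,h_{c\cup i}\quad\hbox{if }i\notin c,\qquad g_c:=0\quad\hbox{if }i\in c.\]
The identity $(\partial_\ell g)_a=h_a$ is immediate if $i\in a$. If $i\notin a$, it is a rearrangement of $(\partial_{\ell+1}h)_{a\cup i}=0$. Summing over $b\neq\emptyset$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Since $Z=U_{[k]}$, Theorem~\ref{thm:move} applies to any Borel set $S$ with $m_Z(S)<\e^{-k}$. By Lemma~\ref{lem:homotopy}, it suffices to choose $S$ so that $\Phi f\in\img\partial_\ell$.

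In case (i), take $S:=\{f\neq0\}$. Then $\Phi f=0$.

In case (ii), there is $\eps<\e^{-k}$ such that $S:=\{|f|>\eps\}$ has measure less than $\eps$. Lift every component of $f$ to $[-1/2,1/2)$, obtaining a tuple $\tilde f$ of real-valued functions. Consider a signed sum of at most $2^k$ values of components of $\tilde f$, taken at points outside $S$. Its modulus is at most $2^k\eps<1$, so if it is an integer then it is zero. We combine this observation with Theorem~\ref{thm:move}(ii), for the target $\bbR$, in three ways.
\begin{itemize}
\item The components of $\partial_{\ell+1}\tilde f$ vanish outside $S$, so $\partial_{\ell+1}\Phi\tilde f=0$.
\item In Theorem A, each $\tilde f_a$ solves the $a$-equation off $S$. So $\Phi\tilde f_a$ is a real-valued member of $M_a$.
\item In Theorem B, the sum of the components of each $\tilde f_a$ vanishes outside $S$, so the components of $\Phi\tilde f_a$ sum to zero. Both the lifting and $\Phi$ preserve $U_j$-invariance and send zero to zero. So $\Phi\tilde f_a$ is a real-valued member of $N_a$.
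\end{itemize}
Thus $\Phi\tilde f$ lies in $\ker\partial_{\ell+1}$ for the real-valued structure complex. By Theorem~\ref{thm:real}, it equals $\partial_\ell g$ for some $g$ in that complex. Since $\Phi$ has integer coefficients, reducing modulo $1$ gives $\Phi f\in\img\partial_\ell$.
\end{proof}

\section{Repairing approximate solutions}\label{sec:repair}

\begin{proof}[Proof of Theorem D]
Fix a Borel representative of $f$. On $Z':=Z\times U^{[k]}$, consider the maps
\[q_\omega(z,u):=z-\sum_i\omega_iu_i,\qquad\omega\in\{0,1\}^k.\]
For $v\in U_i$, let $v^{(i)}\in U^{[k]}$ have $v$ in position $i$ and zeros elsewhere. Define $2k$ subgroups of $Z'$ by
\[W_i^0:=\{(0,v^{(i)})\,|\ v\in U_i\},\qquad W_i^1:=\{(v,v^{(i)})\,|\ v\in U_i\}.\]
Their sum is $U_{[k]}\times U^{[k]}$, and $q_\omega$ is invariant under $W_i^{\omega_i}$ for every $i$.

Let $S:=\{(z,u)\,|\ d_uf(z)\neq0\}$, and let $\rho(z)$ be the density of $S$ in the coset $(z+U_{[k]})\times U^{[k]}$. Then $\int\rho=\delta$. Let $Z_1:=\{\rho\geq\e^{-2k}\}$ and $\delta_1:=\int_{Z_1}\rho$. Replace $f$ by $0$ on the $U_{[k]}$-invariant set $Z_1$, which has measure at most $\e^{2k}\delta_1$. The new set $S$ has measure $\delta-\delta_1$ and satisfies the hypothesis of Theorem~\ref{thm:move} for our $2k$ subgroups.

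Let $\Phi$ be the resulting operator, and put $G_\omega:=\Phi(f\circ q_\omega)$. The alternating sum of the functions $f\circ q_\omega$ vanishes outside $S$, so
\[\sum_\omega(-1)^{|\omega|}G_\omega=0.\]
By Lemma~\ref{lem:homotopy}, $G_\omega$ is $W_i^{\omega_i}$-invariant for every $i$. In particular, $G_0=g\circ q_0$ for some $g\in\F(Z,A)$. Differencing along $W_1^1,\ldots,W_k^1$ removes every term with $\omega\neq0$, and shows that $g\in M_{[k]}$. By Theorem~\ref{thm:move}(iii), $g$ differs from the original $f$ on a set of measure at most
\[\e^{2k}\delta_1+(1+\e)^{2k}(\delta-\delta_1)\leq14^k\delta.\]

For the last assertion, take $Z=U_1=\cdots=U_k=\bbZ/2\bbZ$, $A=\bbZ$ and $f=1_{\{0\}}$. Then $\delta=2^{-k}$. The only solutions are the constants, and each of them differs from $f$ on at least half of $Z$.
\end{proof}

\section{Analysis of some nearly extremal examples}\label{sec:egs}

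Let $K_1,\ldots,K_r$ be nonzero finite vector spaces over $\bbF_2$, of orders $q_1,\ldots,q_r$, and put
\[K:=K_1\times\cdots\times K_r,\qquad k:=1+\sum_j(q_j-1).\]
We compute group cohomology with homogeneous cochains. So a cochain of degree $d$ on $K$ is a function on $K^{d+1}$ that is invariant under diagonal translation.

Let $c_j:K_j^{q_j}\to\bbF_2$ be the indicator that all $q_j$ arguments are distinct. It is a cocycle, since a list of $q_j+1$ elements of $K_j$ has either zero or two sublists of length $q_j$ without repetition. Let $c:K^k\to\bbF_2$ be the cup product of the pullbacks of $c_1,\ldots,c_r$. The factors involve different components of $K$, so the support of $c$ has density
\begin{equation}\label{eq:density}
\mu:=\prod_j\frac{q_j!}{q_j^{q_j}}\leq\prod_j\sqrt{q_j}\,\e^{1-q_j}=\e^{1-k}\prod_j\sqrt{q_j}.
\end{equation}
Let $f:=c/2$, a cocycle with values in $\frac12\bbZ/\bbZ\subset\bbT$.

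\begin{lem}\label{lem:class}
The class of $c$ in $\rmH^{k-1}(K,\bbF_2)$ is nonzero. If $q_1=2$, then the class of $f$ in $\rmH^{k-1}(K,\bbT)$ is nonzero.
\end{lem}

\begin{proof}
Map each simplex $(x_0,\ldots,x_d)$ of the standard model of $EK_j$ affinely to $\Delta(K_j)$, sending its vertices to the points $\delta_{x_i}$. This gives a section of the vector bundle over $BK_j$ associated to the reduced real regular representation, with the barycentre as zero. It has one transverse zero in each $(q_j-1)$-simplex with distinct vertices, and no other zeros on the $(q_j-1)$-skeleton. So $c_j$ represents the Euler class of that bundle modulo $2$.

The representation is the sum of all the nontrivial characters of $K_j$. Therefore, in the polynomial ring $\rmH^*(K,\bbF_2)=\mathrm{Sym}(K^*)$,
\[[c]=\prod_j\prod_{0\neq\chi\in K_j^*}\chi\neq0,\qquad\mathrm{Sq}^1[c]=[c]\cdot\sum_j\sum_{0\neq\chi\in K_j^*}\chi.\]
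If $q_1=2$, the last sum has a nonzero component in $K_1^*$. So $\mathrm{Sq}^1[c]\neq0$, and $c$ is not the reduction of an integral cocycle.

Suppose that $f$ were the coboundary of a $\bbT$-valued cochain, and lift that cochain to $\bbR$. Twice the coboundary of the lift would be an integral cocycle reducing to $c$, a contradiction.
\end{proof}

Now let $Z$ be the quotient of $K^k$ by the diagonal, and let $U_i$ be the image of the $i^{\mathrm{th}}$ coordinate subgroup. Then $Z=U_{[k]}$, and $c$ and $f$ are functions on $Z$.

\begin{lem}\label{lem:nondeg}
The function $c$ is a non-degenerate $\bbF_2$-valued member of $M_{[k]}$. If $q_1=2$, then $f$ is a non-degenerate $\bbT$-valued member of $M_{[k]}$.
\end{lem}

\begin{proof}
We argue for $f$; the proof for $c$ is the same. Fixing one argument in the cocycle identity writes $f$, as a function on $K^k$, as a sum of $k$ functions that each omit one coordinate. So $f\in M_{[k]}$.

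The group $Z$ is the direct product of any $k-1$ of the $U_i$. By fixing one corner of the cube in the difference equation, we see that each member of $M_{[k]\setminus j}$ is a sum of $U_i$-invariant functions on $Z$. If $f$ were degenerate, it would therefore be such a sum as well.

Let $J$ be the join of $k$ copies of the set $K$. It is a $(k-2)$-connected complex on which $K$ acts freely, so the natural map
\[\rmH^{k-1}(K,\bbT)\to\rmH^{k-1}(J/K,\bbT)\]
is injective. The top cells of $J/K$ are indexed by $Z$, the image of $[f]$ is represented by $f$, and the top-degree coboundaries are exactly the sums of $U_i$-invariant functions. So degeneracy would contradict Lemma~\ref{lem:class}.
\end{proof}

\begin{proof}[Proof of Theorem C]
The lower bounds are Theorems A and B. Since $d_0(f,0)\leq m_Z\{f\neq0\}$, Lemma~\ref{lem:nondeg} shows that the best constants in both cases of Theorem A are at most $\mu$ whenever $q_1=2$.

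If $k-1\geq2$ is a power of two, take $q_1=2$ and $q_2=k-1$. Then
\[\mu\leq\tfrac12\sqrt{k-1}\,\e^{2-k}\leq4\sqrt k\,\e^{-k}.\]
For general $k$, take $q_1=2$ and write $k-2$ greedily as a sum of numbers of the form $2^t-1$. Each step removes at least half of what remains, so $r=O(\log k)$. Then~(\ref{eq:density}) gives $\mu\leq\e^{-k+O(\log^2k)}$.

For zero-sum tuples, let $Z^+$ be the quotient of $K^{k+1}$ by the diagonal, with its $k+1$ coordinate subgroups. Define
\[f_i(x):=(-1)^if(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_{k+1}).\]
By the cocycle identity this is a zero-sum tuple, and its support has measure at most $(k+1)\mu$. Suppose that it equals $\sum_jh^j$ with $h^j\in N_{[k+1]\setminus j}$. Then
\[f_{k+1}=\sum_{j\leq k}h^j_{k+1},\qquad h^j_{k+1}=-\sum_{i\in[k]\setminus j}h^j_i\in M_{[k]\setminus j}.\]
Each $h^j_{k+1}$ descends to $Z^+/U_{k+1}=Z$, so $f$ is degenerate, contrary to Lemma~\ref{lem:nondeg}. Hence the best constants in Theorem B for $k+1$ subgroups are at most $(k+1)\mu$.
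\end{proof}

\section{Further questions}\label{sec:ques}

Theorem C determines the exponential rate of separation, but not the subexponential factor. When $k$ is a power of two, the case $r=1$ of Lemma~\ref{lem:nondeg} gives a non-degenerate $\bbF_2$-valued solution whose support has measure exactly $k!/k^k\sim\sqrt{2\pi k}\,\e^{-k}$.

\begin{ques}
Does case (i) of Theorem A hold with $k!/k^k$ in place of $\e^{-k}$?
\end{ques}

A gap of the same order separates the bound that Schrijver's inequality gives for permanents of doubly stochastic matrices from the sharp van der Waerden bound. For Theorem D, even the exponential rate is undetermined.

\begin{ques}
Can $14^k$ be replaced by $2^k$ in Theorem D?
\end{ques}

\end{document}
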